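\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qt}[thm]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\To}{\longrightarrow}

\title[K\"ahler and projective groups]{Linear representations of K\"ahler groups
factor through projective groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Campana, Claudon and Eyssidieux: up to
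finite index, a linear representation of a K\"ahler group factors through the
fundamental group of a projective manifold, and a linear K\"ahler group is
virtually projective.

The projective manifold is written down as an explicit quotient. The proof uses
no deformation theory, no structure theorem for Shafarevich varieties, no stacks
and no perverse sheaves. One more paragraph removes the finite index.
\end{abstract}

\maketitle

\section*{Introduction}

Our starting point is a problem raised by Johnson and Rees \cite{JR}.

\begin{qt}\label{question}
Is every K\"ahler group projective?\footnote{\emph{K\"ahler groups} are the
fundamental groups of compact K\"ahler manifolds, and \emph{projective groups}
are those of complex projective manifolds. All manifolds are connected. A finite
\'etale cover of a projective manifold is projective, so a subgroup of finite
index in a projective group is projective.}
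\end{qt}

This note gives a simple proof of the answer found in the linear case by Campana,
Claudon and Eyssidieux \cite[Th.~0.2]{CCE14}.

\begin{thm}\label{main}
Let $X$ be a compact K\"ahler manifold and $\rho:\pi_1(X)\to\GL_n(\CC)$ a
representation with image $G$. There are a subgroup $\Gamma$ of finite index in
$\pi_1(X)$ and a projective manifold $X'$ such that $\rho|_\Gamma$ factors as
$$\Gamma\twoheadrightarrow\pi_1(X')\To\GL_n(\CC).$$
Thus $\rho(\Gamma)$, which has finite index in $G$, is the image of a
representation of $\pi_1(X')$. If $\rho$ is faithful then
$\Gamma\simeq\pi_1(X')$, so linear K\"ahler groups are virtually projective.
\end{thm}

One cannot simply deform $X$ to a projective manifold, as Voisin's examples show
\cite{V04}. The proof in \cite{CCE14} first replaces $X$ by a smooth family of
tori, using the structure theorem for Shafarevich varieties of \cite{CCE15}. It
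then deforms this family twice, first to its Jacobian fibration and then, by a
relative form of Buchdahl's criterion, to a family of abelian varieties. Claudon
\cite{Cl18} removed the finite index by making the deformations equivariant.

In a recent preprint, Jiang and Li \cite[Th.~A]{JL} prove that $\pi_1(X)$ is
projective whenever $X$ fibres over a projective manifold and the fundamental
group of a general fibre has virtually abelian image in $\pi_1(X)$. Together with
the preprint \cite{OAI} on Campana's abelianity conjecture, this answers
Question~\ref{question} in general. Their proof works with root stacks and
gerbes, and relies on Saito's decomposition theorem for K\"ahler morphisms.

We use none of these results. What we need about linear representations of
K\"ahler groups is the following older theorem of Campana. A \emph{fibration} is
a surjective holomorphic map with connected fibres.

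\begin{thm}[{\cite[Th.~2.39 and Th.~7.8]{C04}}]\label{campana}
After a sequence of blow-ups, a compact K\"ahler manifold $X$ admits a fibration
$a:X\to S$ onto a projective manifold, namely its algebraic reduction, such that
every complex linear representation of the fundamental group of a smooth fibre
of $a$ has virtually abelian image.
\end{thm}

The first result cited says that a very general fibre is special, and the second
gives the conclusion for special manifolds (see also \cite{CDHP}); the smooth
fibres are all diffeomorphic. For our purposes this is much less than the
structure theorem of \cite{CCE15}: the fibres need not be tori, and nothing is
said about the singular ones.

Given any fibration $f:Z\to B$ from a compact K\"ahler manifold to a projective
one, let $N$ be the kernel of $\pi_1(Z)\to\pi_1(B)$. We show that $\pi_1(Z)$
becomes projective once $N$ is made abelian and torsion-free
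(Theorem~\ref{fibration}). There are three steps.
\begin{enumerate}
\item By Poincar\'e duality, this quotient of $\pi_1(Z)$ has finite index in a
group $\Lambda\rtimes\pi_1(B)$, where $\Lambda$ is a lattice in
$V=N^{\mathrm{ab}}\otimes\RR$ (\S\ref{topology}).
\item The cocycles found in the first step force $V$ to carry a variation of
Hodge structure with a real polarization (\S\ref{hodge}).
\item The square root of a matrix moves $\Lambda$ to a lattice on which the
polarization is integral, and Kodaira's embedding theorem applies
(\S\ref{criterion}).
\end{enumerate}
Theorem~\ref{main} then follows from Theorem~\ref{campana} and Selberg's lemma.

The closest earlier work is \cite{JL}, where this general plan already appears:
use the algebraic reduction, extend a variation across the discriminant, and
embed the group in a semidirect product by means of a cocycle. Our simplification
comes from working with the whole kernel $N$ instead of the image of the group of
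a fibre. The base can then remain an ordinary manifold, and the cocycle is
obtained by the classical argument of Lemma~\ref{cocycle} instead of the
decomposition theorem. The Hodge property is deduced from the cocycle
afterwards. We do not recover the non-linear cases of \cite[Th.~A]{JL}.

\section{A projectivity criterion for semidirect products}\label{criterion}

Let $B$ be a complex manifold with universal cover $\tilde B$ and fundamental
group $\pi$. We identify representations of $\pi$ with local systems on $B$. By a
\emph{polarized variation} on a finite-dimensional real representation $V$ we
mean a real polarized variation of Hodge structure of type $(-1,0),(0,-1)$.
Explicitly, this is a $\pi$-invariant alternating form $q$ on $V$ and a family
$(I_b)_{b\in\tilde B}$ of complex structures on $V$ such that
\begin{itemize}
\item $I_{\gamma b}=\gamma I_b\gamma^{-1}$ for all $\gamma\in\pi$;
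\item $q(\cdot,I_b\,\cdot)$ is symmetric and positive definite;
\item $\mathcal F_b=\ker(I_b+i)\subset V_\CC$ depends holomorphically on $b$.
\end{itemize}

\begin{thm}\label{semidirect}
Suppose that $B$ is projective and that $V$ carries a polarized variation. For
every $\pi$-stable lattice $\Lambda\subset V$, the group $\Lambda\rtimes\pi$ is
projective.
\end{thm}

Note that $q$ is not assumed to be rational on $\Lambda$. We shall keep $q$ and
$I_b$ fixed and move the lattice by an automorphism $g$ of the local system. This
is equivalent to conjugating $I_b$, as is done in \cite[\S2.3]{CCE14}, but an
explicit $g$ makes both the deformation space and Buchdahl's criterion
unnecessary. The two devices in the proof are classical: the square root is a
linear form of Moser's trick, and the circle bundle is that of Appell and
Humbert.

\begin{proof}[Proof of Theorem~\ref{semidirect}]
In a basis of $\Lambda$, the $\pi$-invariant alternating forms are the solutions
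of linear equations with integer coefficients. So there is such a form $q'$,
rational on $\Lambda$ and as close to $q$ as we wish. Write $q'(x,y)=q(hx,y)$.
The endomorphism $h$ is close to the identity and commutes with $\pi$. Since both
forms are alternating, $q(hx,y)=q(x,hy)$. The square root $g$ of $h$ given by the
binomial series has the same three properties, so
$$q(gx,gy)=q(g^2x,y)=q'(x,y).$$
Replacing $\Lambda$ by the isomorphic $\pi$-module $kg\Lambda$, for a suitable
integer $k>0$, we may assume that $q(\Lambda,\Lambda)\subset\ZZ$.

Identify $E=\tilde B\times V$ with the holomorphic vector bundle whose fibres are
$V_\CC/\mathcal F_b\simeq(V,I_b)$. The slices $\tilde B\times\{v\}$ are
holomorphic sections. Hence the complex structure on the tangent space
$T_b\tilde B\oplus V$ is the direct sum of that of $\tilde B$ and of $I_b$. Let
$\omega_B$ be a K\"ahler form on $B$ with integral class, and view $q$ as a
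constant $2$-form on $V$. Then $\omega_B+q$ is a K\"ahler form on $E$. The action
$$(\lambda,\gamma)\cdot(b,v)=(\gamma b,\gamma v+\lambda)$$
of $\Lambda\rtimes\pi$ is holomorphic, preserves this form, and is free, properly
discontinuous and cocompact. The quotient $Y$ is therefore a compact K\"ahler
manifold with fundamental group $\Lambda\rtimes\pi$.

Because $q(\Lambda,\Lambda)\subset\ZZ$, the formula
$$(\lambda,\gamma)\cdot(b,v,t)
=\bigl(\gamma b,\ \gamma v+\lambda,\ t+q(\lambda,\gamma v)\bigr)$$
lifts the action to $E\times\RR/\ZZ$. The lifted action preserves
$\theta=dt-q(v,dv)$. So $\theta$ is a connection on a principal $\RR/\ZZ$-bundle
over $Y$, and its curvature $d\theta=-2q$ has integral class. The K\"ahler class
$[\omega_B+q]$ is thus rational, and $Y$ is projective by Kodaira's theorem.
\end{proof}

\section{Application to fibrations over a projective base}

In this section $f:Z\to B$ is a fibration from a compact K\"ahler manifold
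$(Z,\omega)$ to a projective manifold. We write $B^\circ$ for the dense Zariski
open set of its regular values, $F$ for a fibre over $B^\circ$, and $d=\dim F$.
We put $\Gamma=\pi_1(Z)$ and $\pi=\pi_1(B)$.

\begin{defi}
We attach to $f$ the groups
$$N=\ker(f_*:\Gamma\to\pi),\qquad K=\mathrm{im}(\pi_1(F)\to\Gamma)\subset N,$$
the vector spaces $V_\QQ=N^{\mathrm{ab}}\otimes\QQ$ and
$V=N^{\mathrm{ab}}\otimes\RR$, and the natural map $\nu:N\to V_\QQ$. The group
$\Gamma/N$ acts on $V_\QQ$ and $V$ by conjugation.
\end{defi}

We shall also use the kernel $M$ of the surjection $\pi_1(B^\circ)\to\pi$.

\subsection{Topology of the fibration}\label{topology}

The first lemma is standard; compare \cite[\S2.2]{CCE15}.

\begin{lem}\label{meridians}
The map $f_*$ is surjective, $K$ is normal in $\Gamma$, and $N/K$ is generated by
elements of finite order.
\end{lem}

\begin{proof}
The open set $Z^\circ=f^{-1}(B^\circ)$ is a fibre bundle over $B^\circ$ with
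connected fibre $F$, and $\pi_1(Z^\circ)$ maps onto $\Gamma$. By the homotopy
sequence, $K$ is normal and we have surjections
$$\pi_1(B^\circ)\To\Gamma/K\To\pi.$$
So $N/K$ is the image of $M$. Now $M$ is generated by the conjugates of the
meridians of $D=B\setminus B^\circ$ at the points $y$ where $D$ is a smooth
hypersurface. Take a small holomorphic disc in $Z$, centred at a point over $y$
and meeting $f^{-1}(D)$ only at its centre. Its boundary is trivial in $\Gamma$
and projects to a positive power of the meridian. The meridian therefore has
finite order in $\Gamma/K$.
\end{proof}

It follows that $\nu(K)$ spans $V_\QQ$. As $K$ is finitely generated and normal,
$V$ is finite-dimensional and $\nu(K)$ is a $\pi$-stable lattice in $V$.

The next lemma rests on the classical injectivity of $f^*$ in cohomology
\cite[Lemme~7.28]{V02}. Its consequence that extension classes are torsion is
due to Arapura \cite{A11}.

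\begin{lem}\label{cocycle}
Let $U$ be a finite-dimensional representation of $\pi$ over $\QQ$ or $\RR$. The
restriction map
$$\HH^1(Z,f^*U)=\HH^1(\Gamma,U)\To\Hom_\pi(N^{\mathrm{ab}},U)$$
is surjective.
\end{lem}

\begin{proof}
By the inflation--restriction sequence
$$\HH^1(\Gamma,U)\To\Hom_\pi(N^{\mathrm{ab}},U)\To\HH^2(\pi,U)\To\HH^2(\Gamma,U),$$
we must show that the last map is injective. Since $\HH^2(\pi,U)$ injects into
$\HH^2(B,U)$, it suffices to show that $f^*$ is injective on $\HH^2(B,U)$. For
this we may assume that $U$ is real. Given $\alpha\neq0$ in $\HH^2(B,U)$,
Poincar\'e duality provides a class $\beta$ with coefficients in $U^*$ such that
$\int_B\alpha\wedge\beta\neq0$. Fubini's theorem over $B^\circ$ gives
$$\int_Zf^*\alpha\wedge f^*\beta\wedge\omega^d
=\int_F\omega^d\cdot\int_B\alpha\wedge\beta\neq0,$$
so $f^*\alpha\neq0$.
\end{proof}

\begin{prop}\label{embedding}
There is a $\pi$-stable lattice $\Lambda\subset V$ such that $\Gamma/\ker\nu$ is
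isomorphic to a subgroup of finite index in $\Lambda\rtimes\pi$.
\end{prop}

\begin{proof}
By Lemma~\ref{cocycle}, $\nu$ extends to a map $c:\Gamma\to V_\QQ$ satisfying
$c(\gamma\delta)=c(\gamma)+\gamma c(\delta)$. Choose an integer $k>0$ such that
$\Lambda=\frac1k\nu(K)$ contains the values of $c$ on a finite generating set of
$\Gamma$. Being $\pi$-stable, $\Lambda$ contains all the values of $c$. The
homomorphism $(c,f_*):\Gamma\to\Lambda\rtimes\pi$ has kernel $\ker\nu$. Its image
maps onto $\pi$ and contains $\nu(K)=k\Lambda$, so it has finite index.
\end{proof}

\subsection{The Hodge structure on the kernel}\label{hodge}

We use two standard theorems of Deligne.
\begin{enumerate}
\item[(D1)] The local system underlying a polarizable complex variation of Hodge
structure on a smooth quasi-projective variety is semisimple, and its isotypic
components are subvariations \cite[1.12 and Prop.~1.13]{D87}.
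\item[(D2)] The cohomology of a compact K\"ahler manifold with coefficients in a
polarized real variation of Hodge structure carries a Hodge structure
\cite[Th.~2.9]{Z79}. Its Hodge filtration comes from the filtered de Rham
complex. It is therefore compatible with restriction to compact complex
submanifolds, and for a constant variation it is the tensor product structure.
\end{enumerate}

\begin{prop}\label{variation}
The local system $V$ carries a polarized variation on $B$.
\end{prop}

\begin{proof}
The spaces $H_b=\HH_1(f^{-1}(b),\RR)$ form a polarized variation $(H,q,I)$ on
$B^\circ$, dual to the variation $R^1f_*\RR$ polarized by
$\int_F\alpha\wedge\beta\wedge\omega^{d-1}$ (if $d=0$ then $H=0$). The cover
$\hat Z=Z\times_B\tilde B$ has fundamental group $N$, so $V=\HH_1(\hat Z,\RR)$.
The inclusions of the fibres in $\hat Z$ define a morphism of local systems
$p:H\to V$ on $B^\circ$, which is surjective because $\nu(K)$ spans $V$.

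\emph{The part of $H$ that extends to $B$.} Let $W=H^M$ be the space of
$M$-invariants, a representation of $\pi$. By (D1), $p$ has a flat section
$s:V\to H$. Its image lies in $W$, since $M$ acts trivially on $V$. As $M$ is
normal, the $M$-invariants of an irreducible representation of $\pi_1(B^\circ)$
are zero or everything. So $W_\CC$ is a sum of isotypic components of $H_\CC$,
and $W$ is a subvariation by (D1).

The period map of $W$ is defined on the preimage of $B^\circ$ in $\tilde B$. It
takes values in the Siegel space of $(W,q)$, which is biholomorphic to the set of
complex symmetric matrices of operator norm less than $1$. By Riemann's theorem
it extends holomorphically to $\tilde B$. The extension still has norm less than
$1$ by the maximum principle, and it is equivariant by continuity. Thus $W$ is a
polarized variation on all of $B$.

\emph{The kernel of $p$ is stable under $I$.} Let $b\in B^\circ$. By (D2), the
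restriction map
$$\HH^1(Z,f^*W)\To\HH^1(f^{-1}(b),W_b)=\Hom(H_b,W_b)$$
is a morphism of Hodge structures. Its image is therefore stable under the Weil
operator $u\mapsto I_buI_b^{-1}$, and so the common kernel of the maps $u$ in the
image is stable under $I_b$. By Lemma~\ref{cocycle}, the image is
$$\{\varphi\circ p_b\ :\ \varphi\in\Hom_\pi(V,W)\}.$$
One of these $\varphi$ is the injective map $s$, so the common kernel is
$\ker p_b$.

Consequently the subrepresentation $R=W\cap\ker p$ is stable under $I_b$ at all
points of $\tilde B$ over $B^\circ$, and at the other points by continuity. Its
$q$-orthogonal $R^\perp$ in $W$ is then stable under $\pi$ and under every $I_b$,
and $W=R\oplus R^\perp$ by positivity. So $R^\perp$ is a polarized variation on
$B$. Since $p(W)=V$, the map $p$ identifies $R^\perp$ with $V$.
\end{proof}

\begin{rem}
If $f$ is a submersion, then $V=H$ by the degeneration of the Leray spectral
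sequence of $\hat Z\to\tilde B$, and the proposition is immediate. For the smooth
families of tori considered in \cite{CCE14}, the virtual projectivity of the
fundamental group thus comes down to Theorem~\ref{semidirect} and
Proposition~\ref{embedding}. The proof above is what allows us to do without the
reduction to such families.
\end{rem}

\subsection{Projective quotients and linear representations}

Propositions~\ref{embedding} and~\ref{variation}, combined with
Theorem~\ref{semidirect}, prove the following statement.

\begin{thm}\label{fibration}
For every fibration $f:Z\to B$ from a compact K\"ahler manifold to a projective
manifold, the group $\pi_1(Z)/\ker\nu$ is projective. \qed
\end{thm}

It remains to find a fibration for which $\rho$ is trivial on $\ker\nu$. As in
\cite[\S2]{CCE15}, we use Selberg's lemma: a finitely generated complex linear
group has a torsion-free subgroup of finite index.

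\begin{proof}[Proof of Theorem~\ref{main}]
Blow-ups with smooth centres preserve the fundamental group and the K\"ahler
property. We may thus assume that $X$ has a fibration $a:X\to S$ as in
Theorem~\ref{campana}. Let $K_a$ be the image in $\pi_1(X)$ of the group of a
smooth fibre of $a$. It is normal by Lemma~\ref{meridians}, and $\rho(K_a)$ is
virtually abelian. The identity component $A$ of the Zariski closure of
$\rho(K_a)$ is then abelian, and normal in the Zariski closure $\overline G$ of
$G$. The induced map
$$\sigma:\pi_1(X)\To\overline G/A$$
takes values in a linear algebraic group, and $\sigma(K_a)$ is finite. By
Selberg's lemma there is a normal subgroup $\Gamma$ of finite index in $\pi_1(X)$
such that both $\rho(\Gamma)$ and $\sigma(\Gamma)$ are torsion-free.

Let $X_1\to X$ be the corresponding cover, and let $X_1\to S_1\to S$ be the Stein
factorization of its map to $S$. The variety $S_1$ is finite over $S$, hence
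projective. Take a projective resolution $B\to S_1$ and resolve the indeterminacy
of $X_1\dashrightarrow B$ by blow-ups. We obtain a fibration $f:Z\to B$ with $Z$
compact K\"ahler and $\pi_1(Z)=\Gamma$.

A general fibre of $f$ maps into a smooth fibre of $a$, so
$K\subset K_a\cap\Gamma$. Hence $\sigma(K)$ is finite, and therefore trivial. By
Lemma~\ref{meridians}, $\sigma(N)$ is then generated by elements of finite order,
so it is trivial too. Thus $\rho(N)$ lies in $A\cap\rho(\Gamma)$, which is
abelian and torsion-free. It follows that $\rho|_\Gamma$ factors through
$\Gamma/\ker\nu$, and this group is projective by Theorem~\ref{fibration}.
\end{proof}

This completes the proof of the main theorem. Keeping track of the Galois group
of $X_1\to X$ also gives Claudon's refinement \cite{Cl18}.

\begin{cor}\label{noindex}
Theorem~\ref{main} holds with $\pi_1(X)$ itself in place of $\Gamma$. In
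particular, every linear K\"ahler group is projective.
\end{cor}

\begin{proof}
Keep the notation of the last proof, and put $\Gamma^+=\pi_1(X)$ and
$\Phi=\Gamma^+/\Gamma$. Choose the resolutions to be $\Phi$-equivariant and
$\omega$ to be $\Phi$-invariant. Then $N$ is normal in $\Gamma^+$, and
$\pi^+=\Gamma^+/N$ acts on the fibration $\hat Z\to\tilde B$, preserving
$\omega$. The lattice $\nu(K)$ and the polarized variation on $V$ were
constructed canonically from these data, so they are $\pi^+$-equivariant. The
obstruction in $\HH^2(\pi^+,V_\QQ)$ to extending $\nu$ to a cocycle on $\Gamma^+$
vanishes on the subgroup $\pi$ of finite index, hence vanishes. As in
Proposition~\ref{embedding}, $\Gamma^+/\ker\nu$ has finite index in some
$\Lambda\rtimes\pi^+$.

Now follow the proof of Theorem~\ref{semidirect}, choosing $q'$ invariant under
$\pi^+$. Then $\Lambda\rtimes\pi^+$ acts holomorphically on $E$, and $\Phi$ acts
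on the projective manifold $Y$. By Serre \cite[Prop.~15]{S58}, the finite group
$\Phi$ acts freely on some simply connected projective manifold $P$. The
projective manifold
$$(Y\times P)/\Phi=(E\times P)/(\Lambda\rtimes\pi^+)$$
has fundamental group $\Lambda\rtimes\pi^+$. So $\Gamma^+/\ker\nu$ is projective,
and we have seen that $\rho$ is trivial on $\ker\nu$.
\end{proof}

\begin{qt}
Selberg's lemma is what lets us ignore the multiple fibres and the finite
quotients of $K$. Without linearity, \cite{JL} handles them by means of root
stacks and gerbes. Can \cite[Th.~A]{JL} be deduced from Theorem~\ref{fibration},
applied to a suitable auxiliary fibration between manifolds?
\end{qt}

\end{document}
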